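\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\N}{\nabla}
\newcommand{\FF}{\mathcal F}
\newcommand{\del}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\bRn}{\mathbb R^n}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Entropy instability of Yang-Mills solitons]{A short proof of entropy instability for Yang-Mills solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kelleher and Streets that a non-cylindrical, $\FF$-unstable shrinking Yang-Mills soliton has a compactly supported variation which lowers its entropy. One first variation formula replaces the moment identities of the earlier proofs. One estimate, uniform in the base point, replaces the case analysis at infinity. The argument needs only polynomial energy growth, and shows that the entropy drops quadratically.
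\end{abstract}


\maketitle

\section{Introduction}

Colding and Minicozzi \cite{CM} showed that a self-shrinker of mean curvature flow which is $\FF$-unstable, and does not split off a line, can be perturbed so as to lower its entropy. Zhang \cite{Zhang} developed a parallel theory for harmonic map flow. Kelleher and Streets \cite{KS}, and independently Chen and Zhang \cite{CZ}, did so for Yang-Mills flow, where shrinking solitons model type I singularities \cite{Weinkove} and are known to exist for $5 \leq n \leq 9$ \cite{Gastel}. The purpose of this paper is to simplify the proof in the Yang-Mills case.

The functionals involved come from Hamilton's monotonicity formula \cite{Ham}. For a connection $\N$ over $\bRn$ and a base point $(y,t) \in \bRn \times (0,\infty)$, let
\begin{equation*}
G_{y,t} = (4\pi t)^{-\frac n2} e^{-\frac{|x-y|^2}{4t}}, \qquad
\FF_{y,t}(\N) = t^2 \int_{\bRn} |F_{\N}|^2 G_{y,t}\, dV, \qquad
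\la(\N) = \sup_{y,t} \FF_{y,t}(\N).
\end{equation*}
The remaining terminology is recalled in \S \ref{s:setup}.

\begin{thm} \label{main}
Let $\N$ be a non-cylindrical soliton with polynomial energy growth. If $\N$ is $\FF$-unstable, then there are a compactly supported $1$-form $B$ and constants $c, s_0 > 0$ such that
\begin{equation} \label{drop}
\la(\N + sB) \leq \la(\N) - c s^2 \qquad \text{for } |s| \leq s_0.
\end{equation}
In particular, the compactly supported variation $\N + s_0 \tanh(s) B$ has entropy strictly less than $\la(\N)$ for every $s \neq 0$.
\end{thm}

This contains (\cite{KS} Theorem 1.2), which assumes the stronger condition of polynomial curvature growth. The version in (\cite{CZ} Theorem 1.3) assumes uniform bounds on all derivatives of the connection coefficients, and tests $\FF$-stability only against compactly supported forms.

The proof in \cite{KS} first derives a list of Gaussian moment identities for $|F|^2$, and uses them to evaluate the second variation; \cite{CZ} does the same. It then follows the five step scheme of (\cite{CM} Theorem 0.15), with separate arguments for base points which are near $(0,1)$, at intermediate distance, far away in space, at large scale, and at small scale. This scheme is still in use for other equations, see \cite{GL}. Two observations remove most of this work.

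First, moving the base point has the same effect on $\FF$ as varying the connection by $Z \hook F$, where $Z$ generates the corresponding translation and dilation. The entire first variation is therefore a single pairing with the soliton operator (Proposition \ref{firstvar}). To find the Hessian at a soliton we differentiate only the factor which vanishes there, and no moment identities are needed. Second, a compactly supported variation changes $\FF_{y,t}$ by $O(|s|)$ \emph{uniformly over all base points} (Lemma \ref{uniform}). All base points outside a neighborhood of $(0,1)$ can then be treated at once.

Two ideas are retained from \cite{CM}: the use of a negative definite Hessian near $(0,1)$, and the monotonicity of $\FF$ along parabolas (\cite{CM} Lemma 7.10, \cite{KS} Proposition 5.3). Proposition \ref{firstvar} is a rearrangement of the stress-energy identity behind \cite{Ham} and (\cite{KS} Lemma 3.2). The large scale half of Lemma \ref{uniform} resembles an estimate in (\cite{KS} \S 5), which lacks the factor $|s|$. We also include the reduction of an unstable direction to a compactly supported one, which is asserted without proof in \cite{KS}; it uses a standard localization identity. No result from these papers is assumed.

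With little further effort we obtain a converse, and a criterion in terms of the linearized soliton operator $L$.

\begin{thm} \label{indexthm}
For a non-cylindrical soliton $\N$ with polynomial energy growth, the following are equivalent.
\begin{enumerate}
\item $\N$ is $\FF$-unstable.
\item Inequality \eqref{drop} holds for some compactly supported $B$ and some $c, s_0 > 0$.
\item The index of $L$ is at least $n+2$.
\end{enumerate}
\end{thm}

This is a variational counterpart of the eigenspace criteria in (\cite{KS} Theorem 4.5) and (\cite{CZ} Theorem 1.4). For harmonic map flow, a converse and a Rayleigh quotient criterion appear in \cite{BKS}.

The paper is arranged as follows. We fix notation in \S \ref{s:setup} and compute the first and second variations in \S \ref{s:var}. In \S \ref{s:stab} we produce a compactly supported unstable direction, and in \S \ref{s:entropy} we prove Theorem \ref{main}. The last section, \S \ref{s:index}, contains the proof of Theorem \ref{indexthm} and is not needed for Theorem \ref{main}.

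\section{\texorpdfstring{$\FF$}{F}-functional and solitons} \label{s:setup}

\subsection{Background}

Connections are smooth metric connections on a vector bundle over $\bRn$. Forms are smooth and take values in the adjoint bundle, with inner product $-\tr(ab)$. Repeated indices are summed, and $|F|^2 = \langle F_{ij}, F_{ij} \rangle$. For a $1$-form $\beta$, a $2$-form $\omega$ and a vector field $X$, we write
\begin{equation*}
(D\beta)_{ij} = \N_i \beta_j - \N_j \beta_i, \qquad (D^* \omega)_j = - \N_i \omega_{ij}, \qquad (X \hook \omega)_j = X^i \omega_{ij}.
\end{equation*}
The curvature of $\N + sB$ is $F_{ij} + s (DB)_{ij} + s^2 [B_i, B_j]$. We fix $\eta \in C_c^{\infty}(\bRn, [0,1])$ equal to $1$ near the origin, and set $\eta_R(x) = \eta(x/R)$.

Two pointwise identities will be used. The product rule gives
\begin{equation} \label{parts}
\langle D\beta, \omega \rangle G_{y,t} = 2 \left\langle \beta, D^* \omega + \tfrac{x-y}{2t} \hook \omega \right\rangle G_{y,t} + 2 \del_i \big( \langle \beta_j, \omega_{ij} \rangle G_{y,t} \big).
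\end{equation}
If $Z = \kappa x + V$ with $\kappa \in \mathbb R$ and $V \in \bRn$, then $D(Z \hook F)_{jk} = Z^i(\N_j F_{ik} - \N_k F_{ij}) + 2 \kappa F_{jk}$, so the Bianchi identity gives
\begin{equation} \label{cartan}
D(Z \hook F) = \N_Z F + 2 \kappa F.
\end{equation}

\subsection{Solitons and stability}

\begin{defn}
Let $S_{y,t}(\N) = D^* F + \frac{x-y}{2t} \hook F$. We call $\N$ a \emph{soliton} if $S_{0,1}(\N) = 0$. It is \emph{cylindrical} if $V \hook F \equiv 0$ for some nonzero $V \in \bRn$. It has \emph{polynomial energy growth} if $\int_{|x| < r} |F|^2\, dV$ is bounded by a polynomial in $r$.
\end{defn}

From now on $\N$ is a soliton with polynomial energy growth. The soliton equation gives
\begin{equation} \label{Syt}
S_{y,t}(\N) = - \tfrac{1}{2t} \big( (t-1) x + y \big) \hook F.
\end{equation}
Summing over annuli shows that any polynomial times $|F|^2 G_{y,t}$ is integrable, locally uniformly in $(y,t)$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and norm of $L^2(G_{0,1}\, dV)$, and let
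\begin{equation} \label{Ldef}
LB = \left. \frac{d}{ds} \right|_{s=0} S_{0,1}(\N + sB) = D^* D B + \tfrac x2 \hook DB + [F_{ij}, B_i]\, dx^j.
\end{equation}

\begin{defn}[\cite{KS} Definition 4.1]
Let $W^{2,2}_{\N}$ be the space of $1$-forms $B$ for which $\|B\|$, $\|\N B\|$ and $\|LB\|$ are finite. For $q \in \mathbb R$, $V \in \bRn$ and $B \in W^{2,2}_{\N}$, put
\begin{equation} \label{Fpp}
\FF''(q,V,B) = 4 (B, LB) - 4 \big( B, (qx + V) \hook F \big) - q^2 \| x \hook F \|^2 - 2 \| V \hook F \|^2.
\end{equation}
The soliton is \emph{$\FF$-unstable} if there is $B \in W^{2,2}_{\N}$ such that $\FF''(q,V,B) < 0$ for all $q$ and $V$.
\end{defn}

Formula \eqref{Fpp} is the second variation in (\cite{KS} Corollary 3.10), and we rederive it in Proposition \ref{secondvar}. The bracket in \eqref{Ldef} is printed in the opposite order in \cite{KS}. The order above is the one for which \eqref{Fpp} is the second variation, and it agrees with \cite{CZ}.

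\section{Variational properties} \label{s:var}

Given a compactly supported $1$-form $B$, let $\N_s = \N + sB$, denote its curvature by $F_s$, and set
\begin{equation*}
\Xi(y,t,s) = \FF_{y,t}(\N_s).
\end{equation*}
Since $F_s = F$ off the support of $B$, the function $\Xi$ is smooth and can be differentiated under the integral sign.

\subsection{First variation}

\begin{prop}[First variation] \label{firstvar}
Along any smooth path of parameters $(y,t,s)$,
\begin{equation} \label{first}
\dot\Xi = 4 t^2 \int_{\bRn} \big\langle \dot s B + Z \hook F_s,\ S_{y,t}(\N_s) \big\rangle G_{y,t}\, dV, \qquad Z := \dot y + \frac{\dot t}{2t}(x - y).
\end{equation}
In particular, where $s = 0$,
\begin{equation} \label{first0}
\dot\Xi = -2t \int_{\bRn} \big\langle \dot s B + Z \hook F,\ \big( (t-1)x + y \big) \hook F \big\rangle G_{y,t}\, dV.
\end{equation}
\end{prop}

\begin{proof}
In this proof $F$, $D$, $\N_Z$ and $S = S_{y,t}$ refer to $\N_s$, and $G = G_{y,t}$. Let $\beta = \dot s B + Z \hook F$. Differentiating the Gaussian, and using $\dot F = \dot s\, DB$ together with \eqref{cartan}, we have
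\begin{equation*}
\dot G = - \dv(GZ), \qquad D\beta = \dot F + \N_Z F + \tfrac{\dot t}{t} F.
\end{equation*}
These identities, followed by \eqref{parts}, give
\begin{equation*}
\big( t^2 |F|^2 G \big)^{\boldsymbol\cdot} = 2 t^2 \langle D\beta, F \rangle G - t^2 \dv \big( |F|^2 G Z \big) = 4 t^2 \langle \beta, S \rangle G + \dv Y,
\end{equation*}
where $Y^i = t^2 \big( 4 \langle \beta_j, F_{ij} \rangle - |F|^2 Z^i \big) G$. Off the support of $B$, formula \eqref{Syt} applies. There the left side, the term $\langle \beta, S \rangle G$, and $|Y|$ are each bounded by a polynomial times $|F|^2 G$. Hence $Y$ and $\dv Y$ are integrable, and
\begin{equation*}
\int_{\bRn} \dv Y\, dV = - \lim_{R \to \infty} \int_{\bRn} Y^i \del_i \eta_R \, dV = 0.
\end{equation*}
This proves \eqref{first}. Substituting \eqref{Syt} gives \eqref{first0}.
\end{proof}

\begin{cor} \label{parabola}
For every $(y,t)$, the function $\tau \mapsto \FF_{\tau y,\, 1 + \tau^2 (t-1)}(\N)$ is nonincreasing on $[0,1]$. Consequently $\la(\N) = \FF_{0,1}(\N)$, and $n \geq 5$ unless $\N$ is flat.
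\end{cor}

\begin{proof}
Let $t_\tau = 1 + \tau^2(t-1)$ and $X = \tau (t-1) x + y$. Along this path the two vector fields in \eqref{first0} are $X / t_\tau$ and $\tau X$, so the derivative is $-2\tau \int |X \hook F|^2 G_{\tau y, t_\tau}\, dV \leq 0$. Thus $\FF_{y,t}(\N)$ is maximal at $(0,1)$. If $n \leq 4$ and $F \not\equiv 0$ this is impossible, since $t^{2 - \frac n2} \int |F|^2 e^{-|x|^2/4t}\, dV$ is then strictly increasing in $t$.
\end{proof}

\subsection{Second variation}

\begin{prop}[Second variation] \label{secondvar}
The point $(0,1,0)$ is critical for $\Xi$, and the Hessian there is the quadratic form $(V,q,b) \mapsto \FF''(q,V,bB)$. Moreover $(x \hook F, V \hook F) = 0$ for all $V \in \bRn$.
\end{prop}

\begin{proof}
The field $(t-1)x + y$ in \eqref{first0} vanishes when $(y,t) = (0,1)$. So this point is critical, and to differentiate \eqref{first0} there with respect to the base point we need only differentiate that field. The Hessian $H$ therefore satisfies
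\begin{equation} \label{hess}
H\big( (V,q,b), (V',q',0) \big) = -2 \Big( bB + \big( V + \tfrac q2 x \big) \hook F,\ (V' + q' x) \hook F \Big).
\end{equation}
Taken in its two orders, the mixed derivative in the directions $V$ and $\del_t$ equals both $-2(x \hook F, V \hook F)$ and $-(x \hook F, V \hook F)$, so it is zero. Now \eqref{hess} yields the last three terms of \eqref{Fpp}. For the first term, \eqref{first} gives $\del_s \Xi(0,1,s) = 4 (B, S_{0,1}(\N_s))$, and so $\del_s^2 \Xi(0,1,0) = 4(B, LB)$.
\end{proof}

\section{\texorpdfstring{$\FF$}{F}-stability} \label{s:stab}

In this section we replace an unstable direction by one with compact support. By \eqref{parts}, if one of the $1$-forms $\alpha, \beta$ is compactly supported, then
\begin{equation} \label{Lsym}
(\alpha, L\beta) = \tfrac12 (D\alpha, D\beta) + \int_{\bRn} \langle F_{ij}, [\beta_i, \alpha_j] \rangle G_{0,1}\, dV = (L\alpha, \beta).
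\end{equation}

\begin{lemma} \label{cutoff}
If $\|\beta\|$ and $\|L\beta\|$ are finite, then $(\eta_R \beta, L(\eta_R \beta)) \to (\beta, L\beta)$ as $R \to \infty$.
\end{lemma}

\begin{proof}
Pointwise, $|D(\eta_R \beta)|^2 = \langle D(\eta_R^2 \beta), D\beta \rangle + |d\eta_R \wedge \beta|^2$. Hence \eqref{Lsym} gives
\begin{equation*}
(\eta_R \beta, L(\eta_R \beta)) = (\eta_R^2 \beta, L\beta) + \tfrac12 \| d\eta_R \wedge \beta \|^2.
\end{equation*}
The first term on the right tends to $(\beta, L\beta)$ by dominated convergence, and the second is $O(R^{-2})$.
\end{proof}

\begin{lemma} \label{negdef}
If $\N$ is non-cylindrical and $\FF$-unstable, there is a compactly supported $B$ for which the form $(V,q,b) \mapsto \FF''(q,V,bB)$ on $\mathbb R^{n+2}$ is negative definite.
\end{lemma}

\begin{proof}
First, $x \hook F \not\equiv 0$. Otherwise \eqref{cartan} gives $\N_x F = -2F$, so $|x|^4 |F|^2$ is constant along rays from the origin and hence zero. Then $\N$ would be flat, and so cylindrical.

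Let $B_0 \in W^{2,2}_{\N}$ be as in the definition of instability. If $b \neq 0$, then
\begin{equation*}
\FF''(q,V,bB_0) = b^2 \FF''(q/b, V/b, B_0) < 0.
\end{equation*}
If $b = 0$ and $(V,q) \neq 0$, the value is $-q^2 \|x \hook F\|^2 - 2\|V \hook F\|^2 < 0$. So the form associated with $B_0$ is negative definite. By Lemma \ref{cutoff} and dominated convergence, its coefficients are the limits of those of the forms associated with $\eta_R B_0$. Negative definiteness is an open condition, so we may take $B = \eta_R B_0$ with $R$ large.
\end{proof}

\section{Entropy stability} \label{s:entropy}

\begin{lemma} \label{uniform}
If $n \geq 4$ and $B$ is compactly supported, there is a constant $C$ such that
\begin{equation*}
|\Xi(y,t,s) - \Xi(y,t,0)| \leq C |s| \qquad \text{for all } y \in \bRn,\ t > 0,\ |s| \leq 1.
\end{equation*}
\end{lemma}

\begin{proof}
The function $|F_s|^2 - |F|^2$ vanishes off the support $K$ of $B$, and is bounded by a constant times $|s|$ on $K$. Since $G_{y,t}$ has integral $1$ and is bounded by $t^{-n/2}$,
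\begin{equation*}
t^2 \int_K G_{y,t}\, dV \leq \min \big\{ t^2,\ t^{2 - \frac n2} \Vol(K) \big\} \leq \max \{ 1, \Vol(K) \}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B$ from Lemma \ref{negdef}. Since $\N$ is not flat, Corollary \ref{parabola} gives $n \geq 5$ and $\Xi(0,1,0) = \la(\N)$. Write $\rho = (|y|^2 + (t-1)^2)^{1/2}$. By Proposition \ref{secondvar} and Taylor's theorem, there are $c > 0$ and $\epsilon \in (0,1)$ such that
\begin{equation} \label{near}
\Xi(y,t,s) \leq \la(\N) - c (\rho^2 + s^2) \qquad \text{if } \rho \leq \epsilon,\ |s| \leq \epsilon.
\end{equation}
If instead $\rho > \epsilon$, the path of Corollary \ref{parabola} from $(0,1)$ to $(y,t)$ crosses the sphere $\{\rho = \epsilon\}$. Monotonicity along this path and \eqref{near} give $\Xi(y,t,0) \leq \la(\N) - c\epsilon^2$. By Lemma \ref{uniform},
\begin{equation} \label{far}
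\Xi(y,t,s) \leq \la(\N) - c \epsilon^2 + C|s| \qquad \text{if } \rho > \epsilon,\ |s| \leq \epsilon.
\end{equation}
Choose $s_0 \in (0,\epsilon]$ with $C s_0 + c s_0^2 \leq c \epsilon^2$. For $|s| \leq s_0$, the right sides of \eqref{near} and \eqref{far} are both at most $\la(\N) - cs^2$. Taking the supremum over $(y,t)$ proves \eqref{drop}.
\end{proof}

\section{The index of \texorpdfstring{$L$}{L}} \label{s:index}

By the \emph{index} of $L$ we mean the supremum of the dimensions of spaces of compactly supported $1$-forms on which $(B, LB)$ is negative definite. The eigenforms found in \cite{KS, CZ} can be read off from the symmetry of the Hessian.

\begin{lemma} \label{eigen}
For $V \in \bRn$ one has $L(V \hook F) = -\frac12 V \hook F$ and $L(x \hook F) = - x \hook F$.
\end{lemma}

\begin{proof}
Let $B$ be compactly supported and $Z = V + \frac q2 x$. By \eqref{first}, the derivative of $\Xi$ at $(0,1,s)$ in the direction $(V,q,0)$ is $4(Z \hook F_s, S_{0,1}(\N_s))$. Differentiating at $s = 0$ and comparing with \eqref{hess}, we find
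\begin{equation*}
4 (Z \hook F, LB) = -2 \big( B, (V + qx) \hook F \big).
\end{equation*}
Since $B$ is arbitrary, \eqref{Lsym} gives $L(Z \hook F) = -\frac12 (V + qx) \hook F$ for all $V$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indexthm}]
Theorem \ref{main} says that (1) implies (2). If (2) holds, then for any $q$, $V$ and small $s$,
\begin{equation*}
\Xi(sV, 1 + sq, s) \leq \la(\N_s) \leq \Xi(0,1,0) - cs^2.
\end{equation*}
Proposition \ref{secondvar} then gives $\FF''(q,V,B) \leq -2c$, so (1) holds.

Assume (1), and take $B$ from Lemma \ref{negdef}. Set $\beta = bB + (V + \frac q2 x) \hook F$. Lemma \ref{eigen}, identity \eqref{Lsym} and the orthogonality in Proposition \ref{secondvar} give $4(\beta, L\beta) = \FF''(q,V,bB)$, which is negative definite in $(V,q,b)$. By Lemma \ref{cutoff}, so is $(\eta_R \beta, L(\eta_R \beta))$ for large $R$. The forms $\eta_R \beta$ thus make up a space of dimension $n+2$ on which $L$ is negative definite, and (3) holds.

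Finally, assume (3). A negative space of dimension $n+2$ contains some $B \neq 0$ orthogonal to all the forms $(qx + V) \hook F$, as this imposes only $n+1$ linear conditions. By \eqref{Fpp}, $\FF''(q,V,B) \leq 4(B, LB) < 0$ for all $q$ and $V$, so (1) holds.
\end{proof}

\end{document}
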